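\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathfrak a}
\newcommand{\Ap}{\mathfrak a_{\mathrm p}}
\newcommand{\Api}{\mathfrak a_{\pi}}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\cat}{\mathbf c}
\newcommand{\ter}{\mathbf t}
\newcommand{\tes}{\mathbf u}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{A classification of plane, planar and arbitrary $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the molecular expansions of the species of plane, planar and arbitrary $k$-trees for every $k\ge2$, and of their analogues in which the simplex is replaced by any regular polytope. They rest on two product formulas for the number of structures invariant under a finite group with a prescribed action on the cells. In the plane and planar cases, each coefficient is an explicit linear combination of products of Fuss--Catalan numbers, and we decide which molecular species occur, up to finitely many members of each family. In the arbitrary case, we extend the Beineke--Pippert--Moon formula to any permutation group and deduce a closed formula for the number of unlabelled $k$-trees.
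\end{abstract}

\section{Introduction}

Fix a regular polytope $P$ of dimension $k\ge2$. Let $\Omega$ be its set of facets, $d=|\Omega|-1\ge 2$, and $\Aut P$ its symmetry group. The \emph{$P$-trees} are the complexes generated by two rules:
\begin{enumerate}
\item a copy of $P$ is a $P$-tree;
\item gluing a new copy of $P$ to a $P$-tree, by an isomorphism from one of its facets onto a facet of a copy already present, gives a $P$-tree.
\end{enumerate}
The copies of $P$ are the \emph{cells}, and their facets are the \emph{fronts}. When $P$ is a simplex we have $d=k$, and $P$-trees are the usual \emph{$k$-trees}, the cells being the $(k+1)$-cliques.

By analogy with the case of triangles, we call a $P$-tree \emph{planar} if each front lies in at most two cells. Such a complex is a $k$-dimensional ball, and we call it \emph{plane} when it is equipped with an orientation. Planar $k$-trees are also known as stacked balls or simplicial clusters. We write $\A$, $\Ap$ and $\Api$ for the species of arbitrary, planar and plane $P$-trees, labelled at the cells. Each is given the constant term $1$, which stands for a single front.

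Labelle, Lamathe and Leroux \cite{LLL} found the molecular expansions of $\Api$ and $\Ap$ when $P$ is a triangle, and noted that this had not been possible for general $2$-trees. With Ducharme \cite{DLLL}, they extended the classification to outerplanar polygonal $2$-trees. For the tetrahedron, Beineke and Pippert \cite{BP2} counted the planar structures of each of the seventeen symmetry types. In arbitrary dimension, Hering, Read and Shephard \cite{HRS} found the total number of simplicial clusters, and Aliev and Amburg \cite{AA} recently counted trees of regular polytopes with weight $1/|\Aut|$. Unlabelled arbitrary $k$-trees have been counted by means of functional equations, in \cite{FGLL} for $k=2$ and in \cite{GD,GG} for all $k$. We know of no classification by stabilizers for plane or planar $k$-trees when $k\ge4$, nor for arbitrary $k$-trees for any $k\ge2$.

We give the molecular expansions of all three species for every $P$ (Theorems~\ref{molplanar} and~\ref{molall}). For $\Api$ and $\Ap$, the formula involves only binomial coefficients and the subgroups of one finite group, which does not depend on the number $n$ of cells. Theorem~\ref{occur} says which of its terms are nonzero and how fast they grow. For $\A$, the formula involves the M\"obius function of the subgroup lattice of $\Sym_n\times\Aut P$. It is a closed expression, but we do not claim that it is an efficient algorithm.

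Three ideas come from earlier work. Colouring the fronts and then letting a group permute the colours is the method of Gainer-Dewar and Gessel \cite{GG}. Passing from fixed points to exact stabilizers by M\"obius inversion goes back to Burnside; see \cite{Ke}, and \cite{BSV} for an application to trees. Product formulas for the number of trees fixed by one permutation are found in \cite{La,BD}, and Theorem~\ref{fixall} extends this type of formula to $P$-trees and to arbitrary groups.

We use the language of species \cite{BLL}. If a group $K$ acts on an $n$-element set $\Lambda$, we write $X^\Lambda/K$ for the molecular species $X^n/\overline K$, where $\overline K\le\Sym_n$ is the image of $K$. Two such species are equal exactly when the images are conjugate. The molecular expansion of a species is its unique expression as a sum of molecular species. For example, the expansion for plane $3$-trees, given in full in Corollary~\ref{dim3}, begins
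\[
1+X+E_2+XE_2+XC_3+3E_2(X^2)+6X^5+3XE_2(X^2)+X\cdot X^4/A_4+\cdots .
\]
We write $[K/L]$ for the $K$-set of cosets of $L$, $[K]$ for the regular $K$-set, and $1$ for a fixed point. An orbit has \emph{type} $L$ if it is isomorphic to $[K/L]$. The truth value of a statement $S$ is $\chi(S)$.

An \emph{ideal} of a rooted forest is a set of nodes closed under taking parents. The following classical fact \cite{Ra} supplies the numbers that replace the Catalan numbers.

\begin{prop}\label{raney}
Let $e\ge0$, $r\ge1$, and let $B_e(y)=1+yB_e(y)^e$. A forest of $r$ complete $e$-ary trees has
\[
R_e(r,n)=[y^n]B_e(y)^r=\frac{r}{en+r}\binom{en+r}{n}
\]
ideals with $n$ nodes.
\end{prop}

We also put $R_e(0,n)=\chi(n=0)$ for every integer $e$, including $e=-1$.

Section 2 expresses our three species as quotients of two auxiliary species. Section 3 proves the product formulas. The molecular expansions are derived in Section 4, and Section 5 contains enumerative consequences.

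\section{The auxiliary species $\C$ and $\T$}

For a nonempty finite set $\Lambda$, consider families $\xi=(\xi_c)_{c\in\Omega}$ of partitions of $\Lambda$. The \emph{incidence graph} of $\xi$ has as nodes the elements $v\in\Lambda$, called cells, and the pairs $(c,B)$ with $B\in\xi_c$, called fronts of \emph{colour} $c$. The cell $v$ is joined to $(c,B)$ when $v\in B$. Let $\C[\Lambda]$ be the set of families whose incidence graph is a tree; for simplices these are the coding trees of \cite{GG}. The group $\Sym_\Lambda\times\Aut P$ acts on $\C[\Lambda]$ by $((\sigma,g)\xi)_{gc}=\sigma\xi_c$.

\begin{lem}\label{chart}
We have $\A=1+\C/\Aut P$. The automorphism group of the $P$-tree corresponding to $\xi\in\C[\Lambda]$ is the stabilizer of $\xi$ in $\Sym_\Lambda\times\Aut P$.
\end{lem}

\begin{proof}
A \emph{chart} of a $P$-tree is a family of isomorphisms $\varphi_v:v\to P$, one for each cell, which agree on common fronts. Since $\Aut P$ is simply transitive on flags, an isomorphism between two facets of $P$ extends to exactly one automorphism of $P$. So an isomorphism from one cell to $P$ propagates to a unique chart, and $\Aut P$ is simply transitive on charts.

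A chart colours each front by its image in $\Omega$. Put two cells in the same block of $\xi_c$ when they have the same front of colour $c$. The charted $P$-tree is recovered from $\Lambda\times P$ by identifying, through the identity map, the facets $c$ of the copies in each block of $\xi_c$. This construction applies to every $\xi\in\C[\Lambda]$, and replacing $\varphi$ by $g\varphi$ replaces $\xi$ by $g\xi$. Finally, an automorphism is determined by its permutation $\sigma$ of the cells and the element $g$ by which it changes the chart, and $(\sigma,g)$ arises in this way exactly when it fixes $\xi$.
\end{proof}

Let $\T$ be the species of nonempty trees whose edges are coloured by $\Omega$ and whose vertices carry signs $\pm$, in such a way that adjacent edges have different colours and adjacent vertices have opposite signs. The group $\Aut P\times\{\pm1\}$ acts on $\T$ by permuting the colours and multiplying the signs. From now on $G$ denotes one of the two groups
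\[
G_{\mathrm p}=\Aut P\times\{\pm1\},\qquad G_\pi=\{(g,\det g):g\in\Aut P\},
\]
and $\varepsilon:G\to\{\pm1\}$ is the second projection. Note that $\ker\varepsilon$ acts faithfully on $\Omega$. We write $\A_G$ for $\Ap$ or $\Api$ accordingly.

\begin{lem}\label{signed}
The species $\T$ is asymmetric, and $\A_G=1+\T/G$. If $t$ is an unlabelled $\T$-structure, its stabilizer $G_t$ acts on its vertex set $V(t)$. The structure corresponding to the orbit of $t$ has automorphism group $G_t$ and contributes the molecular species $X^{V(t)}/G_t$.
\end{lem}

\begin{proof}
An automorphism preserving colours and signs fixes the centre of the tree. It cannot reverse an edge, so it fixes a vertex. It then fixes every vertex, because adjacent edges have different colours. Consequently each $g\in G_t$ is realized by a unique automorphism of the underlying tree that sends each colour $c$ to $gc$ and multiplies the signs by $\varepsilon(g)$. This defines the action on $V(t)$.

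By the proof of Lemma~\ref{chart}, a charted planar $P$-tree amounts to its properly edge-coloured dual tree. This tree has two signings, and $G_{\mathrm p}$ is simply transitive on the pairs formed by a chart and a signing. In the plane case, give the cell $v$ the sign $+$ when $\varphi_v$ preserves orientation. Adjacent cells induce opposite orientations on their common front, where their charts agree, so they receive opposite signs. The two orientations give the two signings, and changing the chart by $g$ multiplies the signs by $\det g$. In both cases the assertions follow as in Lemma~\ref{chart}.
\end{proof}

We shall encode pointed $\T$-structures by words. A word on $\Omega$ is \emph{reduced} if consecutive letters differ. Let $U_\bullet$ be the rooted tree of reduced words, the parent of a word being obtained by deleting its last letter. For $c\in\Omega$, let $U_c$ be the forest of pairs $(s,w)$, where $s$ is a sign and $w$ is a reduced word not beginning with $c$. It has two roots. Reading colours along paths gives two bijections:
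\begin{itemize}
\item unlabelled $\T$-structures pointed at a vertex of given sign correspond to nonempty finite ideals of $U_\bullet$;
\item those pointed at an edge of colour $c$ correspond to finite ideals of $U_c$ containing both roots, $s$ being the sign of the nearer end of the edge.
\end{itemize}
A subgroup $H\le\ker\varepsilon$ acts on $U_\bullet$ letter by letter. A subgroup $H\le G$ fixing $c$ acts on $U_c$ by $h(s,w)=(\varepsilon(h)s,hw)$. In both cases $H$ fixes the pointed structure if and only if the ideal is invariant, and then the action on the ideal is the action on $V(t)$.

The \emph{entering colour} of a node is its last letter, or $c$ for a root of $U_c$. The root of $U_\bullet$ has none. The stabilizer of a node fixes its entering colour and is contained in the stabilizer of its parent.

\section{Fixed-point formulas}

For a group $K$ acting on $\Omega$, let $f_K$ be the number of colours fixed by every element of $K$. For an $H$-set $\Lambda$ and $K\le H$, let $n_K$ be the number of orbits of type $K$ in $\Lambda$. Sums and products over $(K)$ run over the conjugacy classes of subgroups of $H$.

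\subsection{Plane and planar $P$-trees}

Let $H\le G$, put $H^+=H\cap\ker\varepsilon$, and let $\Lambda$ be a nonempty finite $H$-set. We denote by $N(H,\Lambda)$ the number of unlabelled $\T$-structures $t$ fixed by $H$ such that $V(t)\cong\Lambda$ as $H$-sets. Let $o(L,K)$ be the number of orbits of $L$ on $\Omega$ whose point stabilizers are conjugate to $K$ in $H$, and put
\[
r_K=\sum_{(L):\,|L|>|K|}o(L,K)\,n_L,\qquad a=n_{H^+}.
\]
Observe that $r_K=0$ whenever $f_K=0$.

\begin{theo}\label{fixplanar}
The number $N(H,\Lambda)$ is zero unless
\begin{enumerate}
\item[\rm(i)] all point stabilizers of $\Lambda$ lie in $H^+$, and $a\ge1$;
\item[\rm(ii)] $H=H^+$ or $f_H\ge1$.
\end{enumerate}
Under these conditions,
\begin{equation}\label{N}
N(H,\Lambda)=\theta\prod_{(K):\,K\subsetneq H^+}R_{f_K-1}(r_K,n_K),
\end{equation}
where
\[
\theta=\begin{cases}
\dfrac2a\,R_{f_H-1}(f_H,a-1)&\text{if }H=H^+,\\[2mm]
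f_H\,R_{f_{H^+}-1}(1,a)&\text{if }H\ne H^+.
\end{cases}
\]
\end{theo}

\begin{proof}
Let $H$ fix $t$. An element fixing a vertex preserves its sign, so all vertex stabilizers lie in $H^+$. The group $H$ fixes the centre of $t$. If $H=H^+$, it reverses no edge and hence fixes a vertex. If $H\ne H^+$, it fixes no vertex, so the centre is an edge. The colour of this edge is fixed by $H$, and its ends have stabilizer $H^+$. This proves that (i) and (ii) are necessary.

Assume now (i) and (ii). If $H=H^+$, each tree to be counted has exactly $a$ fixed vertices. Hence $aN(H,\Lambda)$ is twice the number of invariant ideals of $U_\bullet$ isomorphic to $\Lambda$, the factor $2$ being the choice of the sign of the root. If $H\ne H^+$, an edge reversed by an automorphism is necessarily the centre. Hence $N(H,\Lambda)$ is the sum, over the $f_H$ fixed colours $c$, of the number of invariant ideals of $U_c$ isomorphic to $\Lambda$.

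Let $U$ be the forest in question. The quotient $U/H$ is a rooted tree whose root has type $H^+$. We must count its ideals having $n_K$ nodes of type $K$ for each $(K)$.

Let $u\in U$ have stabilizer $L$ and entering colour $c$. The children of $Hu$ in $U/H$ correspond to the orbits of $L$ on $\Omega\setminus\{c\}$, and the child given by the orbit of $c'$ has type $L_{c'}$. Since $L$ fixes $c$, the node $Hu$ has $f_L-1$ children of type $L$, and $o(L,K)$ children of type $K$ for $|K|<|L|$. The same holds for the root of $U_\bullet$, except that it has $f_H$ children of type $H$.

Choose the nodes of the ideal type by type, in decreasing order of $|K|$. By Proposition~\ref{raney}, those of type $H^+$ can be chosen in $R_{f_H-1}(f_H,a-1)$ ways in $U_\bullet/H$, and in $R_{f_{H^+}-1}(1,a)$ ways in $U_c/H$. Now let $K\subsetneq H^+$. Whatever the earlier choices were, the chosen nodes of larger types have exactly $r_K$ children of type $K$. The type $K$ descendants of these children form $r_K$ complete $(f_K-1)$-ary trees, in which we must choose an ideal with $n_K$ nodes. There are $R_{f_K-1}(r_K,n_K)$ choices, and (\ref{N}) follows.
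\end{proof}

\subsection{Arbitrary $P$-trees}

Let $H$ be any finite group acting on $\Omega$ and on a nonempty finite set $\Lambda$. Let $F(H;\Lambda,\Omega)$ be the number of $\xi\in\C[\Lambda]$ such that $h\xi_c=\xi_{hc}$ for all $h\in H$ and $c\in\Omega$. For $K\le H$, let $\lambda_K$ be the number of elements of $\Lambda$ fixed by $K$, and $\nu_K$ the number whose stabilizer is exactly $K$.

\begin{theo}\label{fixall}
We have
\begin{equation}\label{F}
F(H;\Lambda,\Omega)=\vartheta\prod_{\substack{(K):\,K\ne H\\ n_K>0}}
\bigl(1+(f_K-1)(\lambda_K-\nu_K)\bigr)\bigl(1+(f_K-1)\lambda_K\bigr)^{n_K-1},
\end{equation}
where $\vartheta=f_H\bigl(1+(f_H-1)\lambda_H\bigr)^{\lambda_H-2}$ if $f_H\ge1$, and $\vartheta=\chi(\lambda_H=1)$ if $f_H=0$.
\end{theo}

\begin{proof}
The group $H$ preserves the bipartition of an invariant incidence tree, so it fixes a cell or a front.

Suppose first that $f_H\ge1$. A fixed cell has a fixed front, so there is always a fixed front. We count invariant trees rooted at a fixed front, whose colour can be chosen in $f_H$ ways. Each cell $v$ has a parent front $\pa(v)$, of colour $c(v)$ say. Its other fronts are its children, and we name them $(v,c)$ with $c\ne c(v)$. An invariant rooted tree is the same thing as an equivariant assignment $v\mapsto\pa(v)$ without cycles.

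We define this assignment type by type, in decreasing order of $|K|$. Take $K$ with $n_K>0$, and choose in each orbit of type $K$ a cell with stabilizer exactly $K$. An equivariant assignment on these orbits amounts to giving each chosen cell a parent fixed by $K$. Such a front is the root or a child of a cell $u$ fixed by $K$. Since $K$ fixes $c(u)$, the cell $u$ has exactly $f_K-1$ children fixed by $K$, whatever $c(u)$ is. The root and the cells whose stabilizer strictly contains $K$, which have already been treated, therefore offer
\[
r=1+(f_K-1)(\lambda_K-\nu_K)
\]
possible parents. Each orbit of type $K$ offers $b=(f_K-1)\nu_K/n_K$ more.

Stabilizers can only grow towards the root, so a cycle would consist of cells of a single type. Since $\Lambda$ is finite, there is no cycle exactly when the induced assignment on the $n_K$ orbits is a rooted forest. Given this forest, choose the parents from its roots outwards. There are $r$ choices for each root and $b$ for each other node. The number of rooted forests with $j$ trees on $n$ labelled nodes is $\binom{n-1}{j-1}n^{n-j}$ \cite{Mo2}, so the total is
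\[
\sum_{j=1}^{n_K}\binom{n_K-1}{j-1}n_K^{\,n_K-j}r^jb^{n_K-j}=r(r+n_Kb)^{n_K-1}.
\]
For $K\ne H$ this is the factor in (\ref{F}). For $K=H$ it is $(1+(f_H-1)\lambda_H)^{\lambda_H-1}$, which is also the correct value, $1$, when $\lambda_H=0$. Each invariant tree has $1+(f_H-1)\lambda_H$ fixed fronts, and dividing by this number gives (\ref{F}).

Suppose now that $f_H=0$. No front is fixed. The path between two fixed cells would contain a fixed front, so there is no invariant tree unless $\lambda_H=1$. Assume this, and root the tree at the fixed cell $v_0$.

If some $K\ne H$ has $n_K>0$ and $f_K=0$, the cells with stabilizer $K$ have no possible parent, so $F=0$. For such a $K$ of maximal order, $v_0$ is the only cell whose stabilizer strictly contains $K$. Thus $\lambda_K-\nu_K=1$, and the right side of (\ref{F}) vanishes too. If there is no such $K$, the previous count applies to all $K\ne H$. Indeed $v_0$ has $f_K$ children fixed by $K$, so the number of parents already available is $f_K+(f_K-1)(\lambda_K-\nu_K-1)=r$, as before.
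\end{proof}

\section{Molecular expansions}

Throughout, $\mu$ is the M\"obius function of the relevant lattice of subgroups.

\subsection{Plane and planar $P$-trees}

We say that an unlabelled $\T$-structure $t$ has \emph{symmetry} $(K,\Gamma)$ if $G_t=K$ and $V(t)\cong\Gamma$ as $K$-sets. Let $\overline N(K,\Gamma)$ be the number of such structures. Let $\Nor(K,\Gamma)$ be the group of elements of the normalizer of $K$ in $G$ that preserve the isomorphism class of $\Gamma$. Sums over $\Lambda$ run over the isomorphism classes of nonempty finite $H$-sets.

\begin{theo}\label{molplanar}
For every regular polytope $P$, the molecular expansion of the species of planar $(G=G_{\mathrm p})$ or plane $(G=G_\pi)$ $P$-trees is
\begin{equation}\label{main}
\A_G=1+\frac1{|G|}\sum_{K\le H\le G}|K|\,\mu(K,H)\sum_\Lambda N(H,\Lambda)\,X^\Lambda/K,
\end{equation}
where $N(H,\Lambda)$ is given by Theorem~\ref{fixplanar}. More precisely,
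\begin{equation}\label{exact}
\overline N(K,\Gamma)=\sum_{K\le H\le G}\mu(K,H)\sum_{\Lambda:\ \Lambda|_K\cong\Gamma}N(H,\Lambda),
\end{equation}
and the number of unlabelled $\A_G$-structures whose symmetry is conjugate to $(K,\Gamma)$ is $\overline N(K,\Gamma)/[\Nor(K,\Gamma):K]$.
\end{theo}

\begin{proof}
The right side of (\ref{exact}) counts each $t$ that is fixed by $K$ and has $V(t)\cong\Gamma$ with the weight
\[
\sum_{K\le H\le G_t}\mu(K,H)=\chi(G_t=K).
\]
This proves (\ref{exact}). The orbit of $t$ has $|G|/|G_t|$ elements, so Lemma~\ref{signed} gives
\[
\A_G=1+\sum_t\frac{|G_t|}{|G|}\,X^{V(t)}/G_t
=1+\sum_{K,\Gamma}\frac{|K|}{|G|}\,\overline N(K,\Gamma)\,X^\Gamma/K,
\]
which is (\ref{main}). Finally, if $t$ has symmetry $(K,\Gamma)$, then $gt$ has the same symmetry exactly when $g\in\Nor(K,\Gamma)$.
\end{proof}

\begin{rem}
Let $P$ be a triangle, $G=G_{\mathrm p}$, $K=\langle(12)\rangle\le\ker\varepsilon$ and $\Gamma=2+m[K]$ with $m\ge1$. Then $X^\Gamma/K=X^2E_2(X^m)$. Write $\cat_m$ for the Catalan numbers, with $\cat_x=0$ when $x\notin\mathbb N$. The groups $K$, $K\times\{\pm1\}$ and $\Sym_3$ contribute $\cat_{m+1}$, $-\cat_{m/2}$ and $-2\cat_{(m-1)/3}$ to (\ref{exact}). Dividing by $[\Nor(K,\Gamma):K]=2$ gives $\frac12(\cat_{m+1}-\cat_{m/2})-\cat_{(m-1)/3}$, the coefficient found in \cite{LLL}.
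\end{rem}

\subsection{The molecular species that occur}

The sum (\ref{exact}) is alternating, so it does not show directly which symmetries are realized. We group the symmetries into families. Fix $K\le G$ and a finite, possibly empty, $K$-set $\Gamma$ with no regular orbit, and put
\[
\Gamma_m=\Gamma+m[K],\qquad\kappa=\frac{d^d}{(d-1)^{d-1}}.
\]

\begin{theo}\label{occur}
If $N(K,\Gamma_1)=0$, then $\overline N(K,\Gamma_m)=0$ for all $m\ge1$. If $N(K,\Gamma_1)>0$, there are constants $C>0$ and $\delta<\kappa$ such that
\[
\overline N(K,\Gamma_m)=N(K,\Gamma_m)+O(\delta^m)\sim C\,m^{-3/2}\kappa^m,
\]
with $m^{-5/2}$ in place of $m^{-3/2}$ when $K=1$. In particular, the symmetry $(K,\Gamma_m)$ then occurs for all large $m$.
\end{theo}

The criterion is a list of inequalities on the numbers of orbits. Indeed $R_e(r,n)>0$ exactly when $n=0$, or $e\ge1$ and $r\ge1$, or $e=0$ and $n\le r$.

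\begin{proof}
If $K^+\ne1$, Theorem~\ref{fixplanar} gives $N(K,\Gamma_m)=C_0R_d(r,m)$, with $C_0$ and $r$ independent of $m$. If $K^+=1$, then $N(K,\Gamma_m)=0$ unless $\Gamma$ is empty. In that case it equals $\frac2mR_d(d+1,m-1)$ for $K=1$, and $f_KR_d(1,m)$ for $|K|=2$. Together with Stirling's formula and $0\le\overline N\le N$, this proves everything except the error term.

We must bound the number of trees $t$ counted by $N(K,\Gamma_m)$ whose stabilizer $H$ strictly contains $K$. Point $t$ at its centre, so that it becomes an $H$-invariant ideal $D$ of $U_\bullet$ or of some $U_c$. The nodes of $D$ with nontrivial stabilizer in $K$ form an ideal with $|\Gamma|$ elements. Hence $K$ acts freely on the nodes of $D$ of depth at least $\ell=|\Gamma|+1$. There are finitely many choices for $H$, for the sign or colour of the centre, and for the part of $D$ of depth at most $\ell$. Fix these.

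In each $H$-orbit $O$ of nodes of $D$ of depth $\ell$, choose a node $u$. The part of $D$ descending from $O$ is determined by the subtree of $D$ rooted at $u$, which is an $H_u$-invariant $d$-ary tree. If this subtree has $j$ nodes, it contributes $ij$ to $m$, where $i=|O|/|K|$ is a positive integer. Let $y$ mark $m$.

If $H_u=1$, then $i=[H:K]\ge2$, and the generating series of the choices at $u$ is dominated by $B_d(y^i)$. Otherwise $H_u$ contains an element $g$ of some prime order $p$. As $\varepsilon(g)=1$, it acts nontrivially on $\Omega$, and it fixes the entering colour of $u$. So $e=f_{\langle g\rangle}-1$ satisfies $0\le e<d$. The series of the choices at $u$ is then dominated by $W_g(y^i)$, where $W_g$ counts $g$-invariant $d$-ary trees and satisfies
\[
W_g(y)=1+y\,W_g(y)^e\,B_d(y^p)^{(d-e)/p}.
\]

Put $b=d/(d-1)$. Then $B_d(1/\kappa)=b=1+b^d/\kappa$. Since $B_d(\kappa^{-p})<b$ and $e<d$, we have
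\[
1+y\,b^e\,B_d(y^p)^{(d-e)/p}<b
\]
at $y=1/\kappa$. By continuity, this inequality holds for all the finitely many $g$ at some $y_0>1/\kappa$ with $y_0^2<1/\kappa$. Iterating the equation for $W_g$ from the initial value $1$ gives $W_g(y_0)\le b$.

The series of the trees to be bounded is thus dominated by a finite sum of finite products of series converging at $y_0$. Its coefficients are $O(\delta^m)$ with $\delta=1/y_0<\kappa$.
\end{proof}

\begin{cor}\label{groups}
A subgroup $K\le G$ is of the form $G_t$ if and only if $K\le\ker\varepsilon$ or $K$ fixes a colour. Hence planar $k$-trees have
\[
s(\Sym_{k+1})+s(\Sym_k\times\mathbb Z_2)-s(\Sym_k)
\]
symmetry groups up to conjugacy in $G_{\mathrm p}$, where $s$ counts conjugacy classes of subgroups. For $k=2,3,4$ this number is $7,17,41$.
\end{cor}

\begin{proof}
Necessity is condition (ii) of Theorem~\ref{fixplanar}. Conversely, let $K$ act on $U_\bullet$ or on $U_c$, and take a node whose word contains every colour. Its stabilizer is trivial, so the ideal generated by its orbit shows that $N(K,\Gamma_m)>0$ for some $\Gamma$ and some $m\ge1$. Now apply Theorem~\ref{occur}.

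For the simplex, the subgroups fixing a colour are conjugate into $\Sym_k\times\mathbb Z_2$. Two subgroups of the latter that are conjugate in $G_{\mathrm p}$ are conjugate in it, because the colours fixed by a subgroup can be permuted freely by its centralizer. The count follows.
\end{proof}

\begin{rem}
For planar $k$-trees, take $K=\langle(12)\rangle\le\ker\varepsilon$. Then
\[
N(K,a+m[K])=\frac2a\,R_{k-2}(k-1,a-1)\,R_k(a,m).
\]
When $k=2$ this vanishes for $a\ge3$. When $k\ge3$, the species $X^aE_2(X^m)$ occurs for every $a\ge1$ and all large $m$. So the finite list of families in \cite{LLL} becomes infinite from dimension three on.
\end{rem}

\subsection{Arbitrary $P$-trees}

A subgroup of $\Sym_n\times\Aut P$ acts on $[n]=\{1,\dots,n\}$ and on $\Omega$ through the two projections.

\begin{theo}\label{molall}
The molecular expansion of the species of all $P$-trees, and in particular of all $2$-trees and all $k$-trees, is
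\begin{equation}\label{mainall}
\A=1+\sum_{n\ge1}\frac1{n!\,|\Aut P|}\sum_{K\le H\le\Sym_n\times\Aut P}|K|\,\mu(K,H)\,F(H;[n],\Omega)\,X^{[n]}/K,
\end{equation}
where $F$ is the product {\rm(\ref{F})}.
\end{theo}

\begin{proof}
By Lemma~\ref{chart}, the unlabelled $P$-trees with $n$ cells are the orbits of $\Sym_n\times\Aut P$ on $\C[n]$. An element with stabilizer $K$ has an orbit of size $n!\,|\Aut P|/|K|$, and this orbit contributes $X^{[n]}/K$. By M\"obius inversion, the number of elements with stabilizer exactly $K$ is $\sum_{H\ge K}\mu(K,H)F(H;[n],\Omega)$.
\end{proof}

For $k$-trees, these results also classify the automorphism groups as permutation groups on the vertices. Identify each vertex of the simplex with the opposite facet. A chart is then a proper colouring of the vertices by $\Omega$, and $\Omega$ may be viewed as the set of colour classes.

\begin{prop}\label{vertices}
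Let $H$ act by automorphisms on a $k$-tree with vertex set $V$ and cell set $\Lambda\ne\emptyset$. Then $V+1\cong\Lambda+\Omega$ as $H$-sets. Hence, apart from the constant term, the expansions of the vertex-labelled species are obtained from {\rm(\ref{main})} and {\rm(\ref{mainall})} by replacing each $X^\Lambda/K$ that occurs by $X^{\Lambda+\Omega-1}/K$.
\end{prop}

\begin{proof}
Root the incidence tree at a node fixed by $H$. Send each cell other than the root to its vertex not lying in its parent front. This is an equivariant bijection onto the vertices outside the root. If the root is a cell, its vertices form a copy of $\Omega$, so $V\cong(\Lambda-1)+\Omega$. If it is a front of colour $c$, they form a copy of $\Omega\setminus\{c\}$, so $V\cong\Lambda+(\Omega-1)$.
\end{proof}

\section{Enumeration formulas}

\subsection{Plane and planar $k$-trees}

When $K$ is large, the sum (\ref{exact}) is short. Here is an instance valid in every dimension.

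\begin{cor}
Consider the unlabelled planar $k$-trees whose automorphism group fixes a cell and induces $\Sym_{k+1}$ on it. The number of those having $n_j$ orbits of cells of type $\Sym_{k+1-j}$, for $1\le j\le k$, is
\[
R_k(n_{k-1},n_k)\prod_{j=1}^{k-1}R_{j-1}(n_{j-1},n_j),\qquad n_0=1.
\]
\end{cor}

\begin{proof}
Take $K=\Sym_{k+1}=\ker\varepsilon$. Its only proper overgroup is $G_{\mathrm p}$, which violates (ii), so $\overline N=N$. For $j<k$, the subgroup $\Sym_{k+1-j}$ fixes $j$ colours and has one further orbit, with stabilizer $\Sym_{k-j}$. Formula (\ref{N}), with $\theta=2$, gives twice the stated number, and $[\Nor(K,\Gamma):K]=2$.
\end{proof}

We next write out (\ref{main}) completely for plane $3$-trees; compare the counts by symmetry type in \cite{BP2}. Put $\ter_m=R_3(1,m)$ and $\tes_m=R_3(2,m)$, both taken to be zero when $m\notin\mathbb N$. Let $V_4$ be the normal subgroup of order four in $\Sym_4$.

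\begin{cor}\label{dim3}
The molecular expansion of the species of plane $3$-trees is
\begin{align*}
\Api={}&1+X+\sum_{n\ge2}b_nX^n+\sum_{m\ge1}(\ter_m-\ter_{\frac{m-1}3})E_2(X^m)
+\sum_{m\ge1}\tfrac12(\tes_m-\ter_{\frac m2})XE_2(X^m)\\
&+\sum_{m\ge1}\ter_mXC_3(X^m)+\sum_{m\ge1}\bigl(\tfrac12(\tes_m-\ter_{\frac m2})-\ter_{\frac{m-1}4}\bigr)X^2C_3(X^m)\\
&+\sum_{m\ge1}\tfrac13(\ter_m-\ter_{\frac{m-1}3})\,X^{1+m[V_4]}/V_4
+\sum_{m\ge0}\ter_m\,X^{[\Sym_3/C_3]+m[\Sym_3]}/\Sym_3\\
&+\sum_{m\ge0}\ter_m\,X^{1+[A_4/C_3]+m[A_4]}/A_4,
\end{align*}
where
\begin{align*}
b_n={}&\frac{(3n)!}{3\,n!\,(2n+2)!}-\tfrac12\ter_{\frac n2}-\tfrac14\tes_{\frac{n-1}2}-\tfrac13\ter_{\frac{n-1}3}-\tfrac16\tes_{\frac{n-2}3}\\
&+\tfrac16\ter_{\frac{n-1}4}+\tfrac12\ter_{\frac{n-2}6}+\tfrac13\ter_{\frac{n-5}{12}}.
\end{align*}
\end{cor}

\begin{proof}
Here $G\cong\Sym_4$ and $\varepsilon$ is the signature. Theorem~\ref{fixplanar} gives the following complete list of nonzero values.
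\[
\begin{array}{c|c|c|c|c}
H&\text{conjugates}&\mu(1,H)&\Lambda&N(H,\Lambda)\\\hline
1&1&1&n&8\,(3n)!/(n!\,(2n+2)!)\\
\langle(12)\rangle&6&-1&m[H],\ m\ge1&2\ter_m\\
\langle(12)(34)\rangle&3&-1&1+m[H]&2\tes_m\\
C_3&4&-1&1+m[H]&2\ter_m\\
&&&2+m[H]&\tes_m\\
V_4&1&2&1+m[H]&2\ter_m\\
\Sym_3&4&3&[H/C_3]+m[H]&\ter_m\\
A_4&1&4&1&2\\
&&&1+[H/C_3]+m[H]&2\ter_m
\end{array}
\]
For nontrivial $K<H$ among these groups, $\mu(K,H)=-1$, except that it is $0$ when $|K|=2$ and $H=A_4$. Substituting in (\ref{main}) gives the result.
\end{proof}

The first term of $b_n$ is the weighted count of \cite{AA}. Adding the coefficients in degrees $1$ to $8$ gives $1,1,1,4,10,40,171,831$ unlabelled plane $3$-trees.

\subsection{Arbitrary $k$-trees}

Beineke and Pippert \cite{BP1} and Moon \cite{Mo1} showed that there are $\binom{n+k}{k}(kn+1)^{n-2}$ $k$-trees on $n+k$ labelled vertices. This is the case $H=1$ of the next formula, in which $\Aut_H$ denotes the automorphism group of an $H$-set.

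\begin{cor}
Let $H$ be any group of permutations of a finite set $V$ with $|V|>k$. The number of $H$-invariant $k$-trees on the vertex set $V$ is
\[
\sum_{\Lambda,\Omega}\frac{|\Aut_HV|}{|\Aut_H\Lambda|\,|\Aut_H\Omega|}\,F(H;\Lambda,\Omega),
\]
summed over the isomorphism classes of $H$-sets $\Lambda$ and $\Omega$ such that $|\Omega|=k+1$ and $\Lambda+\Omega\cong V+1$.
\end{cor}

\begin{proof}
Fix $\Lambda$ and $\Omega$. Count the invariant $k$-trees on $V$ equipped with equivariant bijections from the cells to $\Lambda$ and from the colour classes to $\Omega$. A tree whose cells and colour classes have these $H$-set structures can be so equipped in $|\Aut_H\Lambda|\,|\Aut_H\Omega|$ ways. On the other hand, by Lemma~\ref{chart}, such an object is an invariant $\xi\in\C[\Lambda]$ together with an equivariant bijection from its vertices to $V$. By Proposition~\ref{vertices} there are $F(H;\Lambda,\Omega)\,|\Aut_HV|$ of these, and no other pairs $(\Lambda,\Omega)$ arise.
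\end{proof}

Finally, cyclic groups give the coefficients of the series that are defined recursively in \cite{GD,GG}. Let $\alpha\vdash n$ and $\beta\vdash k+1$ have $\alpha_i$ and $\beta_i$ parts equal to $i$. Put $z_\alpha=\prod_i i^{\alpha_i}\alpha_i!$, $\lambda_j=\sum_{i\mid j}i\alpha_i$ and $f_j=\sum_{i\mid j}i\beta_i$.

\begin{cor}
The number of unlabelled $k$-trees with $n\ge1$ cells is
\[
\sum_{\alpha\vdash n}\ \sum_{\beta\vdash k+1}\frac{\vartheta}{z_\alpha z_\beta}
\prod_{j\ge2,\ \alpha_j>0}\bigl(1+(f_j-1)(\lambda_j-j\alpha_j)\bigr)\bigl(1+(f_j-1)\lambda_j\bigr)^{\alpha_j-1},
\]
where $\vartheta=\beta_1(1+(\beta_1-1)\alpha_1)^{\alpha_1-2}$ if $\beta_1\ge1$, and $\vartheta=\chi(\alpha_1=1)$ otherwise. Inserting the factor $x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ gives the part of degree $n$ of the cycle index series $Z_\A$.
\end{cor}

\begin{proof}
Let $h=(\sigma,g)\in\Sym_n\times\Sym_{k+1}$ have cycle types $(\alpha,\beta)$. In $H=\langle h\rangle$, a cell on a $j$-cycle of $\sigma$ has stabilizer $K=\langle h^j\rangle$. For this $K$ we have $n_K=\alpha_j$, $\nu_K=j\alpha_j$, $\lambda_K=\lambda_j$ and $f_K=f_j$. So (\ref{F}) gives the number of elements of $\C[n]$ fixed by $h$. By Lemma~\ref{chart}, its average over $g$ is the number of $\A$-structures fixed by $\sigma$. Burnside's lemma completes the proof.
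\end{proof}

For $k=3$ and $n=5$, the seven partitions $\alpha$ contribute
\[
\frac{791}{120}+\frac{37}{12}+\frac{27}{8}+\frac56+\frac16+\frac34+\frac15=15,
\]
in agreement with the table in \cite{GG}.

\end{document}
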